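\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{The 3-colorability of planar graphs with three forbidden cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small We prove that planar graphs without cycles of length 4, 6 and $k$ are 3-colorable for every $k$ from 7 to 13, and that so are planar graphs without cycles of length 4, 7 and 8. The main tool is a strengthening of the Kostochka--Yancey bound on 4-critical graphs.
\end{abstract}

\section{Introduction}

Four colors suffice for every planar graph, and Gr\"otzsch \cite{Gr} showed that three suffice when there is no triangle. If triangles are allowed, other cycles have to be forbidden instead. Steinberg conjectured that it is enough to forbid the lengths 4 and 5, and Erd\H{o}s asked for the least $k$ such that it is enough to forbid all lengths from 4 to $k$ (see \cite{St}). Borodin, Glebov, Raspaud and Salavatipour \cite{BGRS} proved that $k\leq 7$. The counterexample to Steinberg's conjecture found by Cohen-Addad, Hebdige, Kr\'al', Li and Salgado \cite{CHKLS} gives $k\geq 6$. Two related questions come from \cite{Lu} and \cite{KJW}.

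\begin{problem}\label{pro_one}
For which $i$ with $5\leq i\leq 9$ is every planar graph without cycles of length 4 and $i$ 3-colorable?
\end{problem}

\begin{problem}\label{pro_two}
For which pairs $(i,j)$ with $5\leq i<j\leq 9$ is every planar graph without cycles of length 4, $i$ and $j$ 3-colorable?
\end{problem}

To our knowledge, six of the ten pairs in Problem \ref{pro_two} have been settled, all affirmatively. They are $(5,7)$ \cite{Xu,BGMR}, $(5,8)$ \cite{JKSW}, $(6,7)$ \cite{BGR}, $(6,8)$ \cite{WC}, $(7,9)$ \cite{Lu}, and $(6,9)$, which is the theorem of Kang, Jin and Wang \cite{KJW}. Later work on graphs without 4- and 6-cycles has treated other kinds of coloring, such as DP-coloring when 8-cycles are also forbidden \cite{JKZ}, and improper coloring \cite{JKLW}. We consider only ordinary colorings.

Our first result extends the theorem of \cite{KJW}. The cases $k=10,11,12,13$ are new, and the cases $k=7,8,9$ receive a short common proof.

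\begin{theorem}\label{thm_46k}
Let $7\leq k\leq 13$. Every planar graph without cycles of length 4, 6 and $k$ is 3-colorable.
\end{theorem}

Our second result settles a seventh pair in Problem \ref{pro_two}.

\begin{theorem}\label{thm_478}
Every planar graph without cycles of length 4, 7 and 8 is 3-colorable.
\end{theorem}

In the presence of the first two restrictions of Theorem \ref{thm_46k}, no third length needs to be forbidden outright. Call two cycles, or two faces, \emph{adjacent} if they have a common edge.

\begin{theorem}\label{thm_46}
A planar graph without cycles of length 4 and 6 is 3-colorable if one of the following holds:
\begin{enumerate}[(1)]
\item every 7-cycle is adjacent to at most three triangles, and every 8-cycle to at most six;
\item every 7-cycle is adjacent to at most one triangle.
\end{enumerate}
\end{theorem}

Part (2) contains the theorem of \cite{BGRS} on the lengths 4 to 7. The natural goal is to drop conditions (1) and (2) altogether, that is, to answer Problem \ref{pro_one} for $i=6$. We have neither proved nor disproved this, and we leave open the pairs $(5,6)$, $(5,9)$ and $(8,9)$ of Problem \ref{pro_two}. An affirmative answer for the pair $(5,6)$ alone would finish Erd\H{o}s's problem. Applied to line graphs, it would also give the theorem of Bonduelle and Kardo\v{s} \cite{BK} that planar subcubic graphs of girth at least 7 are 3-edge-colorable.

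A graph is \emph{4-critical} if it is not 3-colorable but all its proper subgraphs are. We use the following bound.

\begin{theorem}[Kostochka and Yancey \cite{KY}]\label{thm_KY}
A 4-critical graph with $n$ vertices and $e$ edges satisfies $3e\geq 5n-2$.
\end{theorem}

Combining this bound with Euler's formula is an idea from \cite{KY} and \cite{BKLY}. Hamaker and Vatter \cite{HV} used it, together with a count of triangles, to treat the lengths 4 to 8. Theorem \ref{thm_478} is proved along these lines. For Theorems \ref{thm_46k} and \ref{thm_46} we need a bound that improves when there are many triangles.

\begin{theorem}\label{thm_density}
Let $G$ be a 4-critical graph with $n$ vertices and $e$ edges. Suppose that deleting the edges of $t\geq 1$ pairwise edge-disjoint triangles from $G$ leaves a graph with $q$ components, isolated vertices included. Then
\[3e\geq 5n-2+q-t.\]
\end{theorem}

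The proof follows the potential method of \cite{KY} and uses the same three reductions. What is new is the potential, which counts the triangles and the components that remain without them. A potential with a triangle term was also used by Moore and Smith-Roberge \cite{MS}, for the opposite purpose of improving Theorem \ref{thm_KY} when there are few triangles.

We end this section with notation and standard facts. We write $d(v)$ for the degree of a vertex $v$, $|f|$ for the length of a face $f$, and $G[A]$ for the subgraph induced by $A$. A \emph{$k$-vertex} has degree $k$ and a \emph{$k^+$-vertex} has degree at least $k$; the terms \emph{$k$-face} and \emph{$k^+$-face} are analogous. A 4-critical graph is simple, 2-connected and 3-edge-connected, and no clique separates it. Hence, in a plane 4-critical graph, every face is bounded by a cycle, two faces share at most one edge, and every triangle bounds a face. In such a graph we identify triangles with 3-faces, and $\tau(f)$ denotes the number of triangles adjacent to a face $f$. The \emph{apex} of a triangle adjacent to $f$ is its vertex that is not an end of the common edge.

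\section{Proof of Theorem \ref{thm_density}}

In this section parallel edges are allowed, but loops are not. A \emph{marked graph} is a graph together with
\begin{itemize}
\item a partition of its vertices into \emph{classes};
\item a partition of its edges into \emph{light} and \emph{heavy} edges, such that the two ends of each light edge are in the same class;
\item a set of pairwise edge-disjoint triangles formed by heavy edges, called \emph{marked triangles}.
\end{itemize}
A subgraph inherits this structure, and its marked triangles are those that it contains entirely. For a marked graph $H$, let $n(H)$, $c(H)$, $\ell(H)$, $h(H)$ and $t(H)$ be the numbers of vertices, nonempty classes, light edges, heavy edges and marked triangles. Put $\iota(H)=1$ if $h(H)=0$, and $\iota(H)=0$ otherwise. The \emph{potential} of $H$ is
\[\rho(H)=5n(H)+c(H)-3\ell(H)-4h(H)+2t(H)-\iota(H).\]
Deleting a heavy edge cannot both destroy a marked triangle and change $\iota$. Therefore
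\begin{equation}\label{eq_edge}
\text{deleting an edge raises $\rho$ by 2, 3 or 4, and by exactly 3 if the edge is light.}
\end{equation}

We shall prove that $\rho(G)\leq 2$ for every marked 4-critical graph $G$. To deduce Theorem \ref{thm_density}, mark the $t$ given triangles, make all other edges light, and take the $q$ components as classes. Then $\rho(G)=5n-3e+q-t$.

Suppose that some marked 4-critical graph $G$ has $\rho(G)\geq 3$. Choose $G$ with the fewest vertices and, subject to that, with the fewest heavy edges. Let $V=V(G)$, $n=|V|$ and $e=|E(G)|$. For $A\subseteq V$, write $\rho(A)=\rho(G[A])$. By (\ref{eq_edge}), $\rho(V(H))\leq\rho(H)$ for every subgraph $H$ of $G$.

\subsection{Structural properties of the minimal counterexample}

\begin{lemma}\label{lem_basic}
$G$ has a marked triangle, every heavy edge lies in a marked triangle, and $n\geq 5$.
\end{lemma}

\begin{proof}
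Suppose $t(G)=0$. Theorem \ref{thm_KY} gives $\rho(G)\leq 2+c(G)-h(G)-\iota(G)$. If $c(G)=1$, this is at most 2. If $c(G)\geq 2$, then at least two edges leave each class and all such edges are heavy, so $h(G)\geq c(G)$. In both cases $\rho(G)\leq 2$, a contradiction.

If a heavy edge lies in no marked triangle, make it light and merge the classes of its ends. The potential does not decrease, contrary to the choice of $G$.

Finally, if $n=4$, then $G=K_4$ has one marked triangle and a spanning star of light edges, so $\rho(G)=20+1-9-12+2=2$.
\end{proof}

\begin{lemma}\label{lem_gap}
If $A\subseteq V$ and $4\leq |A|<n$, then $\rho(A)\geq 7$.
\end{lemma}

\begin{proof}
Among all sets with $4\leq |A|<n$, choose $A$ with the least potential $m$ and, subject to that, as large as possible. Suppose $m\leq 6$.

Assume first that $A=V\setminus\{y\}$, where $y$ is incident with $a$ light edges and $b$ marked triangles. Then $a+2b=d(y)\geq 3$, and $G[A]$ has a heavy edge. If $a\geq 1$, then the class of $y$ meets $A$, so $\rho(G)=m+5-3a-6b\leq m-4$. If $a=0$, then $b\geq 2$ and $\rho(G)\leq m+6-6b\leq m-6$. Both contradict $\rho(G)\geq 3$. Hence $|A|\leq n-2$.

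It follows that no marked triangle has exactly two vertices in $A$. Indeed, adding its third vertex to $A$ would change the potential by at most $5+1-8+2=0$, contrary to the choice of $A$.

Let $\phi$ be any 3-coloring of $G[A]$, with colors $1,2,3$. Form $G'$ from $G$ by replacing $A$ with a triangle $X=x_1x_2x_3$ of light edges, and replacing each edge $uy$ with $u\in A$ and $y\notin A$ by an edge $x_{\phi(u)}y$ of the same type. A marked triangle not contained in $G[A]$ has at most one vertex in $A$, so it remains a triangle, and we keep it marked. One class of $G'$ consists of $V(X)$ and the remaining vertices of all classes that meet $A$. The other classes are unchanged.

A 3-coloring of $G'$ could be permuted to give each $x_i$ color $i$, and would then combine with $\phi$ to color $G$. So $G'$ has a 4-critical subgraph $W$. Since $|A|\geq 4$, the minimality of $G$ gives $\rho(W)\leq 2$. The graph $W$ has a vertex outside $X$. It also meets $X$, because $G-A$ is 3-colorable. Let $W_0=W\cap X$. Then $\rho(W_0)=5n(W_0)-3\ell(W_0)\geq 5$, with equality only if $W_0$ is a single vertex.

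Let $H$ be the subgraph of $G$ formed by $G[A]$, the vertices of $W$ outside $X$, and the edges corresponding to $E(W)\setminus E(W_0)$. Each parameter $p\in\{n,c,\ell,h,t\}$ satisfies $p(H)=p(G[A])+p(W)-p(W_0)$. Moreover, $\iota(H)=\iota(G[A])\iota(W)$ and $\iota(W_0)=1$. Hence
\begin{equation}\label{eq_collapse}
\rho(H)=m+\rho(W)-\rho(W_0)-\bigl(1-\iota(G[A])\bigr)\bigl(1-\iota(W)\bigr)\leq m-3\leq 3.
\end{equation}
By the choice of $A$, we have $V(H)=V$. Since $\rho(G)\geq 3$, it follows from (\ref{eq_edge}) that $H=G$ and that equality holds throughout (\ref{eq_collapse}). So $m=6$, the graph $W_0$ is a single vertex, and $G[A]$ or $W$ has no heavy edge. As $\phi$ was arbitrary, we conclude:
\begin{enumerate}[(i)]
\item in every 3-coloring of $G[A]$, all vertices with a neighbor outside $A$ have the same color;
\item all edges of $G[A]$ are light, or all other edges of $G$ are light.
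\end{enumerate}

Since $G$ is 2-connected, a component of $G-A$ has two distinct neighbors $u,v\in A$. Thus $u$ and $v$ are joined by a path with no edge in $G[A]$. They are also joined by a path in $G[A]$, for otherwise permuting the colors on one component of $G[A]$ would contradict (i). By (ii), one of these paths is light, so $u$ and $v$ are in the same class.

Add a light edge $uv$ to $G[A]$. By (i), the resulting graph has a 4-critical subgraph $W'$, which must contain the new edge. By the minimality of $G$,
\[\rho(V(W'))\leq\rho(W'-uv)=\rho(W')+3\leq 5<m.\]
This contradicts the choice of $A$.
\end{proof}

\begin{lemma}\label{lem_pair}
If $A$ is a proper subset of $V$ and $a,b\in A$ are distinct, then some 3-coloring of $G[A]$ gives $a$ and $b$ different colors.
\end{lemma}

\begin{proof}
Otherwise, add a heavy edge $ab$ to $G[A]$ and take a 4-critical subgraph $W$. It contains the new edge, and $\rho(V(W))\leq\rho(W)+4\leq 6$ by (\ref{eq_edge}). This contradicts Lemma \ref{lem_gap}.
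\end{proof}

\begin{lemma}\label{lem_triangle}
No triangle of $G$ contains two 3-vertices.
\end{lemma}

\begin{proof}
Suppose that $xuv$ is a triangle with $d(u)=d(v)=3$. Let $a$ and $b$ be the neighbors of $u$ and $v$, respectively, outside the triangle. If $a=b$, then $x$ and $a$ have the same color in every 3-coloring of $G[\{x,u,v,a\}]$. As $n\geq 5$, this contradicts Lemma \ref{lem_pair}.

So $a\neq b$, and Lemma \ref{lem_pair} gives a 3-coloring of $G-\{u,v\}$ in which $a$ and $b$ differ. If $a$ has the color of $x$, color $v$ and then $u$. The case where $b$ has the color of $x$ is symmetric. Otherwise, give $u$ the color of $b$ and give $v$ the color of $a$. In each case we have 3-colored $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_neighbors}
Every 3-vertex of $G$ is adjacent to at least two $4^+$-vertices.
\end{lemma}

\begin{proof}
Let $x$ be a 3-vertex. By Lemma \ref{lem_triangle}, we may assume that $x$ is on no triangle, so its edges are light. Let its neighbors be $u,v,y$, and suppose $d(y)=3$. The vertices $u$ and $v$ are nonadjacent and in the same class. Identifying them into a vertex $w$ therefore turns $G-\{x,y\}$ into a marked graph $G'$. A 3-coloring of $G'$ would extend to $G$ by coloring $y$ and then $x$. Hence $G'$ has a 4-critical subgraph $W$, and $w\in V(W)$.

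Split $w$ back into $u$ and $v$, and add $x$ together with the edges $xu$ and $xv$. This gives a subgraph $H$ of $G-y$ with $\rho(H)=\rho(W)+10-6\leq 6$, contrary to Lemma \ref{lem_gap}.
\end{proof}

\subsection{Discharging}

Call a vertex \emph{marked} if it lies on a marked triangle. Give each marked 3-vertex the charge $ch(v)=-\frac12$, and every other vertex the charge $ch(v)=5-\frac32 d(v)$. By Lemma \ref{lem_triangle}, there are at most $t(G)$ marked 3-vertices. With Lemma \ref{lem_basic}, this gives
\begin{equation}\label{eq_sum}
\rho(G)=5n-3e-t(G)+c(G)\leq c(G)+\sum_{v\in V}ch(v).
\end{equation}
We apply one rule, which is possible by Lemma \ref{lem_neighbors}.
\begin{enumerate}[$R.$]
\item Every unmarked 3-vertex chooses two adjacent $4^+$-vertices and sends $\frac14$ to each.
\end{enumerate}
Charge moves only along light edges. Let $ch^*$ denote the final charge.

\begin{claim}\label{cl_class}
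The final charges in each class sum to at most $-1$.
\end{claim}

\begin{proof}
An unmarked 3-vertex ends with $0$, and a marked 3-vertex ends with $-\frac12$. A $4^+$-vertex $v$ has $ch^*(v)\leq 5-\frac54 d(v)\leq 0$. If it is marked, then at least two of its edges are heavy, so $ch^*(v)\leq-\frac12$. This proves the claim for every class with at least two marked vertices.

Let $Q$ be a class with at most one marked vertex. Then $Q\neq V$. Every edge leaving $Q$ is heavy, so its end in $Q$ is marked. Since $G$ is 2-connected, $Q$ consists of a single vertex $v$. All edges at $v$ are heavy, so $d(v)\geq 4$ and $v$ receives nothing. Hence $ch^*(v)\leq-1$.
\end{proof}

Claim \ref{cl_class} and (\ref{eq_sum}) give $\rho(G)\leq 0$. This contradiction proves Theorem \ref{thm_density}.

\section{Proofs of Theorems \ref{thm_46k} and \ref{thm_46}}

The hypotheses of both theorems pass to subgraphs. So if either theorem fails, it fails for a plane 4-critical graph $G$ without 4- and 6-cycles. Fix such a graph, with $n$ vertices and $e$ edges.

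\subsection{Structural properties of the minimal counterexample}

The first lemma is stated more generally, because Section \ref{sec_478} uses it too.

\begin{lemma}\label{lem_apex}
Let $f$ be a $5^+$-face of a plane 4-critical graph $H$ without 4-cycles. Suppose that $|f|\leq 7$, or that $|f|\leq 11$ and $H$ has no 6-cycle. Then the apexes of the triangles adjacent to $f$ are distinct and do not lie on $f$. Consequently, $H$ has cycles of all lengths from $|f|$ to $|f|+\tau(f)$.
\end{lemma}

\begin{proof}
Suppose that a triangle shares the edge $ab$ with $f$ and has its apex $z$ on $f$. The boundary of $f$ minus $ab$ contains a path from $z$ to $a$ or $b$ of length $s\leq(|f|-1)/2$. Two faces share at most one edge, so $s\geq 2$. Then $H$ has cycles of lengths $s+1$ and $s+2$. One of them is a 4-cycle if $s\leq 3$, and a 6-cycle if $s\in\{4,5\}$.

Suppose next that two triangles have the same apex. Their edges on $f$ are joined along $f$ by a path of length $s$, where $0\leq s\leq(|f|-2)/2$. Then $H$ has cycles of lengths $s+3$ and $s+4$, and also of length $s+2$ if $s\geq 1$. One of them is a 4-cycle if $s\leq 2$, and a 6-cycle if $s\in\{3,4\}$.

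Both cases contradict the hypothesis. The required cycles are obtained by detouring through any subset of the apexes.
\end{proof}

In particular, the triangles of $G$ are pairwise edge-disjoint, and each is adjacent to three distinct $7^+$-faces.

The next two lemmas are needed only for $k=12,13$. An \emph{ear} of a 7-face $f$ is a path that has two distinct ends on $f$, and has no other vertex and no edge on $f$. If an ear has length $p$ and its ends are at distance $r$ along $f$, then $G$ has cycles of lengths $p+r$ and $p+7-r$. Therefore
\begin{equation}\label{eq_ear}
p\geq 2,\qquad p=2\Rightarrow r=1,\qquad p=3\Rightarrow r=2,\qquad p=4\Rightarrow r\in\{1,3\}.
\end{equation}

\begin{lemma}\label{lem_meet}
Let $f$ be a 7-face, and let $g\neq f$ be a 5- or 7-face that meets $f$. Then their boundaries intersect in a single vertex or a single edge.
\end{lemma}

\begin{proof}
Otherwise the boundary of $g$ contains two edge-disjoint ears of $f$. One of them has length $p\leq 3$; let its ends be $a$ and $b$. If $p=2$, then by (\ref{eq_ear}) this ear lies in a 3-face, which shares two edges with $g$. This is impossible.

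So $p=3$, and the boundary of $f$ contains a path $acb$. The boundary of $g$ has no chord, since $G$ has no 4- or 6-cycle, and it shares at most one edge with $f$. Hence $c$ is not on $g$. Now $acb$ and the other path from $a$ to $b$ along $g$ form a 4- or 6-cycle, a contradiction.
\end{proof}

\begin{lemma}\label{lem_adjacent}
Let $f$ be a 7-face with $\tau(f)\geq 4$, and let $g$ be a 5- or 7-face adjacent to $f$. Then $G$ has cycles of lengths $|g|+5$, $|g|+6$ and $|g|+7$.
\end{lemma}

\begin{proof}
Let $vw$ be the common edge. By Lemma \ref{lem_meet}, the other edges of $f$ and $g$ form a cycle of length $|g|+5$. At least two triangles share with $f$ an edge disjoint from $\{v,w\}$. By Lemma \ref{lem_apex}, it suffices to show that their apexes are not on $g$.

Suppose that such a triangle $abz$ has its apex $z$ on $g$. By symmetry, the path from $v$ to $z$ along $g-vw$ has length $i\leq|g-vw|/2\leq 3$, where $|g-vw|$ is the length of the path $g-vw$. It extends to ears of length $i+1$ from $v$ to $a$ and from $v$ to $b$. If $i\leq 2$, then by (\ref{eq_ear}) both $a$ and $b$ are at distance $i$ from $v$ along $f$. This is impossible, as $a$ and $b$ are consecutive on $f$.

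If $i=3$, then $|g|=7$, and there are also ears of length 4 from $w$ to $a$ and to $b$. So each of $a,b$ is at distance 1 or 3 from both $v$ and $w$ along $f$. But only one vertex of $f$ has this property.
\end{proof}

\subsection{Discharging}

Let $t$ be the number of triangles of $G$. Let $B$ be the set of $5^+$-faces $f$ with $\tau(f)\geq 1$, and let $P$ be the set of the other $5^+$-faces. Give each triangle the charge $-1$, each $f\in B$ the charge $|f|-6$, and each $f\in P$ the charge $|f|-5$. Only triangles have negative charge.

\begin{claim}\label{cl_total}
The total charge is at most $-10$.
\end{claim}

\begin{proof}
Euler's formula gives $5n-3e=10+\sum_f(|f|-5)$, where the sum is over all faces. So $t\geq 1$ by Theorem \ref{thm_KY}. Delete the edges of all triangles. Every member of $P$ remains a face, and there is at least one further face. By Euler's formula, the number $q$ of components of the resulting graph satisfies
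\[q\geq n-(e-3t)+|P|=2+2t-|B|,\]
since $n-e=2-t-|B|-|P|$. Theorem \ref{thm_density} now yields
\[2\geq 5n-3e+q-t\geq 10-2t+\sum_{f\in B\cup P}(|f|-5)+2+t-|B|.\]
This rearranges to $\sum_{f\in P}(|f|-5)+\sum_{f\in B}(|f|-6)-t\leq-10$.
\end{proof}

Call a face $f\in B$ \emph{bad} if $\tau(f)>3(|f|-6)$. Since $\tau(f)\leq|f|$, the bad faces are the 7-faces with $\tau(f)\geq 4$ and the 8-faces with $\tau(f)\geq 7$.

\begin{claim}\label{cl_bad}
$G$ has a bad face.
\end{claim}

\begin{proof}
Otherwise, let every face send $\frac13$ to each adjacent triangle. All charges become nonnegative, contrary to Claim \ref{cl_total}.
\end{proof}

\begin{claim}\label{cl_two}
$G$ has a 7-face $f$ with $\tau(f)\geq 2$.
\end{claim}

\begin{proof}
Suppose not. Let $B$ contain $b_7$ faces of length 7 and $b_8$ longer faces, and let $t'$ be the number of triangles adjacent to no 7-face. Then $t-t'\leq b_7$. The adjacencies between these $t'$ triangles and the $b_8$ longer faces form a simple bipartite planar graph with $3t'$ edges. Hence $3t'\leq 2(t'+b_8)$, that is, $t'\leq 2b_8$. The total charge is therefore at least $b_7+2b_8-t\geq 0$, contrary to Claim \ref{cl_total}.
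\end{proof}

Claims \ref{cl_bad} and \ref{cl_two} prove parts (1) and (2) of Theorem \ref{thm_46}, and Claim \ref{cl_two} also proves Theorem \ref{thm_46k} for $k=7$. By Lemma \ref{lem_apex}, a bad 7-face gives cycles of all lengths from 7 to 11, and a bad 8-face gives cycles of all lengths from 8 to 15. So Claim \ref{cl_bad} proves Theorem \ref{thm_46k} for $8\leq k\leq 11$. Two values of $k$ remain.

\begin{claim}
$G$ has a 12-cycle.
\end{claim}

\begin{proof}
Suppose not. By Lemma \ref{lem_apex}, every 8-face has $\tau\leq 3$, and every bad face is a 7-face with $\tau=4$. By Lemma \ref{lem_adjacent}, the three faces adjacent to a bad face that are not triangles are $8^+$-faces. Apply the following rules.
\begin{enumerate}[$R1.$]
\item Every face sends $\frac13$ to each adjacent triangle.
\item Every $8^+$-face sends $\frac19$ to each adjacent bad face.
\end{enumerate}
Triangles and 5-faces end with $0$. A 7-face that is not bad sends at most 1, and a bad face ends with $1-\frac43+\frac39=0$. An 8-face sends at most $1+\frac59<2$. A $9^+$-face $f$ sends at most $\frac13|f|\leq|f|-6$. All final charges are nonnegative, contrary to Claim \ref{cl_total}.
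\end{proof}

\begin{claim}
$G$ has a 13-cycle.
\end{claim}

\begin{proof}
Suppose not. By Lemma \ref{lem_apex}, a face $g$ with $8\leq|g|\leq 11$ has $\tau(g)\leq 4$. It follows that $|g|-6\geq\frac12\tau(g)$ for every $8^+$-face $g$, and that every bad face is a 7-face. Let each face in $B$ divide its charge equally among the adjacent triangles. A triangle adjacent to no bad face receives at least $3\cdot\frac13$.

Let $uvw$ be a triangle whose edge $uv$ lies on a bad face $f$. Let $g$ be another face adjacent to this triangle, say along $vw$, and suppose $|g|=7$. If $f$ and $g$ are adjacent, then Lemma \ref{lem_adjacent} gives a 13-cycle. Otherwise they meet only in $v$ by Lemma \ref{lem_meet}, and the paths $f-uv$ and $g-vw$ together with the edge $uw$ form a 13-cycle.

So both faces other than $f$ adjacent to $uvw$ are $8^+$-faces, and the triangle receives at least $2\cdot\frac12$. Again all final charges are nonnegative, contrary to Claim \ref{cl_total}.
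\end{proof}

This finishes the proof of Theorem \ref{thm_46k}.

\section{Proof of Theorem \ref{thm_478}}\label{sec_478}

If the theorem fails, there is a plane 4-critical graph $G$ without cycles of length 4, 7 and 8. Let $G$ have $n$ vertices and $e$ edges. Each of its faces is a 3-, 5-, 6- or $9^+$-face.

\subsection{Structural properties of the minimal counterexample}

\begin{lemma}\label{lem_478}
A triangle is adjacent only to 5-faces and $9^+$-faces. A 5-face is adjacent to at most one triangle and to no 5-face.
\end{lemma}

\begin{proof}
Two adjacent triangles give a 4-cycle. By Lemma \ref{lem_apex}, a 6-face adjacent to a triangle gives a 7-cycle, and so does a 5-face adjacent to two triangles.

Suppose that $xyabc$ and $xya'b'c'$ bound two 5-faces. They share only one edge, so $a\neq a'$ and $c\neq c'$. Neither cycle has a chord, and $b\neq b'$, since either would give a 4-cycle. Hence $\{a,b,c\}$ and $\{a',b',c'\}$ are disjoint, and $G$ has an 8-cycle.
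\end{proof}

\subsection{Discharging}

Give each vertex $v$ the charge $4(d(v)-3)$, and each face $f$ the charge $5|f|-27$. By Euler's formula and Theorem \ref{thm_KY}, the total charge is $3(5n-3e)-54<0$. Apply the following rules in order; the amounts moved may be negative.
\begin{enumerate}[$R1.$]
\item Every face divides its charge equally among its vertices.
\item Every vertex on a 5-face divides all its current charge equally among its incident 5-faces.
\end{enumerate}
Under $R1$, a vertex receives $-4$ from a triangle, $-\frac25$ from a 5-face, $\frac12$ from a 6-face, and at least $2$ from a $9^+$-face. Let $\omega(v)$ be the charge of $v$ after $R1$. The \emph{type} of $v$ is the cyclic list of the lengths of its incident faces.

\begin{claim}\label{cl_vertex}
If $v$ lies on exactly $p$ 5-faces, then $\omega(v)\geq\frac{21}{10}p$, apart from the following exceptions:
\begin{enumerate}[(a)]
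\item $v$ has type $(3,5,9^+)$, and $\omega(v)\geq-\frac{12}{5}$;
\item $v$ has type $(5,3,5,6^+)$, and $\omega(v)\geq-\frac{3}{10}$;
\item $v$ has type $(5,6,6)$, and $\omega(v)=\frac35$.
\end{enumerate}
\end{claim}

\begin{proof}
The values in (a)--(c) follow directly from $R1$. Let $d=d(v)$, and let $v$ lie on $a$ triangles and on $b$ faces of length at least 9.

By Lemma \ref{lem_478}, consecutive faces of length at most 5 around $v$ alternate between the lengths 3 and 5, and the pattern $3,5,3$ does not occur. So if $a+p\geq d-1$, then $v$ is as in (a) or (b).

Assume $a+p\leq d-2$. Then
\[\omega(v)-\tfrac{21}{10}p\geq 4(d-3)-4a-\tfrac52p+\tfrac12(d-a-p)+\tfrac32b\geq\tfrac32(d-4-a+b).\]
We are done if $a\leq d-4$. Since $a\leq d/2$, only the following cases remain, and in each we use Lemma \ref{lem_478}.
\begin{itemize}
\item If $(d,a)=(3,1)$ or $(4,2)$, then $p=0$ and $b=2$.
\item If $(d,a)=(4,1)$, then $p\leq 1$, so one of the two faces next to the triangle is a $9^+$-face.
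\item If $(d,a)=(5,2)$ or $(6,3)$, then some face at $v$ lies between two triangles, and it is a $9^+$-face.
\item If $(d,a)=(3,0)$, then either $b\geq 1$, or $v$ has type $(5,6,6)$ or $(6,6,6)$.
\end{itemize}
Thus $d-4-a+b\geq 0$ unless $v$ is as in (c) or has type $(6,6,6)$. In the latter case $p=0$ and $\omega(v)=\frac32$.
\end{proof}

Hence every vertex ends with nonnegative charge, and every face other than a 5-face ends with $0$.

\begin{claim}
Every 5-face ends with nonnegative charge.
\end{claim}

\begin{proof}
Let $f=v_1v_2v_3v_4v_5$ be a 5-face, and let $\sigma_i$ be the amount it receives from $v_i$ under $R2$. By Claim \ref{cl_vertex}, $\sigma_i\geq\frac35$ unless $v_i$ is as in (a) or (b). In those two cases $v_i$ is an end of an edge that $f$ shares with a triangle. So we may assume that $f$ is adjacent to a triangle along $v_1v_2$. By Lemma \ref{lem_478}, it is adjacent to no other triangle, and hence $\sigma_3,\sigma_4,\sigma_5\geq\frac35$.

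If $v_2$ is as in (a), then the edge $v_2v_3$ lies on a $9^+$-face. So $v_3$ is not exceptional, and $\sigma_2+\sigma_3\geq-\frac{12}{5}+\frac{21}{10}=-\frac{3}{10}$. Otherwise $\sigma_2+\sigma_3\geq-\frac{3}{20}+\frac35>0$. By symmetry, $\sigma_1+\sigma_5\geq-\frac{3}{10}$. The final charge of $f$ is therefore at least $\frac35-2\cdot\frac{3}{10}=0$.
\end{proof}

All final charges are nonnegative, although their sum is negative. This contradiction proves Theorem \ref{thm_478}.

\end{document}
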